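\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\algtext*{EndWhile}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\HHdim}{HHdim}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\renewcommand{\epsilon}{\varepsilon}

\title{Universal Streaming of Subset-$\ell_p$ Norms for Every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

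\begin{document}
\maketitle

\begin{abstract}
A subset-$\ell_p$ query asks for the $\ell_p$-norm of a streamed frequency vector restricted to a set $S$, which is selected from a known family $\cS$ after the stream ends. Braverman, Krauthgamer and Yang showed that for $p\in\{0,1\}$ and insertion-only streams, the space needed for a multiplicative approximation is the heavy-hitter dimension $\HHdim(\cS)$, up to polylogarithmic factors. They asked whether the same holds for other values of $p$, and singled out $p=2$.

We answer this question for every $p$ and every family. For $0\le p\le 2$ the answer is yes. A single sample of $O(\HHdim(\cS)\,\epsilon^{-2}\log^4 m)$ words, where $m$ is the stream length, gives a $(1\pm\epsilon)$-approximation to the $p$-th moment of any $S\in\cS$. Both $S$ and $p$ may be chosen at query time.

For $p>2$ the heavy-hitter dimension is not the right parameter. We define a generalization $\HHdim_p(\cS)$, and prove that for fixed $p$ and $\epsilon$ the space complexity of every family is $\HHdim_p(\cS)^{1\pm o(1)}$.
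\end{abstract}

\section{Introduction}

A streaming algorithm reads updates to a vector $v\in\mathbb{R}^n$ and keeps a small summary of it. The summary is called \emph{universal} if it supports many queries, so that one need not decide in advance which statistic will matter. A natural collection of queries comes from a set system $\cS\subseteq 2^{[n]}$: given $S\in\cS$, estimate $\|v_{|S}\|_p$, where $v_{|S}$ is $v$ with the coordinates outside $S$ set to zero. For example, $\|v_{|S}\|_2^2$ is the self-join size of the records that satisfy a predicate $S$. The error should be small relative to $\|v_{|S}\|_p$ itself, which may be far below $\|v\|_p$.

Braverman, Krauthgamer and Yang~\cite{BKY} introduced this \emph{subset-$\ell_p$} problem, together with the \emph{heavy-hitter dimension} $\HHdim(\cS)$, the largest order of a permutation submatrix in the incidence matrix of $\cS$. Their main theorem says that in insertion-only streams, subset-$\ell_0$ can be solved in $\wt O(\HHdim(\cS)/\epsilon^2)$ space, and they deduce the same for $\ell_1$. Here $\wt O$ hides polylogarithmic factors. Their lower bound of $\Omega(\HHdim(\cS))$ bits holds for every $p$. They left open whether it can be matched for any $p\notin\{0,1\}$~\cite[Section~4]{BKY}.

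Our \emph{main contribution} matches it on the whole range $0\le p\le 2$, with one algorithm that does not depend on $p$.

\begin{theorem}[Informal Statement of Theorem~\ref{thm:main}]
For every $\cS\subseteq2^{[n]}$ and $\epsilon\in(0,1)$, there is a one-pass algorithm for insertion-only streams of length $m$ that uses $O(\HHdim(\cS)\,\epsilon^{-2}\log^4m)$ words. Given any $S\in\cS$ and any $p\in[0,2]$ after the stream, it returns a $(1\pm\epsilon)$-approximation to $\sum_{x\in S}v_x^p$ with probability at least $0.9$.
\end{theorem}

The same summary estimates $\sum_{x\in S}G(v_x)$ for every nondecreasing $G$ that grows at most quadratically. The algorithm uses fair coins and no hash functions. Up to logarithmic factors, its dependence on $\HHdim(\cS)$ is optimal for every family, and the product $\HHdim(\cS)/\epsilon^2$ is necessary for some families~\cite[Section~2.3]{BKY}. The restriction to insertions is also necessary~\cite[Section~2.4]{BKY}.

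\paragraph{Larger values of $p$.}
For $p>2$, even the family $\{[n]\}$ requires $\Omega(n^{1-2/p})$ space~\cite{CKS}. It is less clear how the sizes of the sets interact with their overlaps. We capture this by one parameter, $\HHdim_p(\cS)$, which equals $\HHdim(\cS)$ when $p\le2$ (Definition~\ref{def:dim}).

\begin{theorem}[Informal Statement of Theorems~\ref{thm:large} and~\ref{thm:lower}]
Fix $p>2$. For every $\cS$, subset-$\ell_p$ in insertion-only streams of polynomial length can be $(1\pm\epsilon)$-approximated with $\HHdim_p(\cS)^{1+o(1)}\epsilon^{-4}$ bits of memory. Already for $\epsilon=1/2$, it requires $\Omega(\HHdim_p(\cS)/\log(2\HHdim(\cS)))$ bits.
\end{theorem}

For example, $h$ disjoint sets of size $s$ have $\HHdim_p=hs^{1-2/p}$. A sunflower of $h$ sets of size $s$ with singleton petals has $\HHdim_p=\Theta(h+s^{1-2/p})$. Both families have heavy-hitter dimension $h$.

\paragraph{Summary.}
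Table~\ref{tab:results} lists the bounds. Two qualifications apply. For $p\in\{0,1\}$, the specialized algorithm of~\cite{BKY} has a smaller logarithmic factor than ours. For $p>2$, our bounds differ by a subpolynomial factor, and the upper bound counts only the memory carried from one update to the next.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\hline\hline
Range & Upper bound & Lower bound & Source\\
\hline
$p\in\{0,1\}$ & $\wt O(h/\epsilon^2)$ & $\Omega(h)$ & \cite{BKY}\\
all $p\in[0,2]$, one summary & $\wt O(h/\epsilon^2)$ & $\Omega(h)$~\cite{BKY} & Theorem~\ref{thm:main}\\
$p>2$ & $D^{1+o(1)}/\epsilon^4$ & $\Omega(D/\log(2h))$ & Theorems~\ref{thm:large}, \ref{thm:lower}\\
\hline
\end{tabular}
\caption{Space for insertion-only streams, where $h=\HHdim(\cS)$ and $D=\HHdim_p(\cS)$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

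The closest work is~\cite{BKY}. We use its idea of keeping a sample while some query set needs it. Tirthapura and Woodruff~\cite{TW} estimate moments under threshold predicates, where the query sets form a chain. Cohen's reduction from concave moments to distinct counting~\cite{Coh} suggests another route to $0<p<1$, but does not reach $p>1$. For the single set $[n]$, universal sketches for subquadratic functions appear in~\cite{BOR}.

The heavy-hitter dimension is also studied under the name \emph{non-redundancy}. It governs code sparsification~\cite{BG,LMW} and the streaming complexity of constraint satisfaction~\cite{SV,BPSV}. Those results concern whether a query set is hit, or its total weight, which correspond to $p\in\{0,1\}$.

Our sampler draws on several known ideas. Counting the later occurrences of a sampled update goes back to Alon, Matias and Szegedy~\cite{AMS}; see also sample-and-hold~\cite{EV} and pick-and-drop sampling~\cite{BO}. Jayaram, Woodruff and Zhou~\cite{JWZ} made this approach work for $1\le p\le2$ on the single set $[n]$, in $\wt O(\epsilon^{-4-4p})$ space, by comparing only counters of similar age. We adopt that principle. Thinning a sample by fair coins is as in the distinct-elements algorithm of Chakraborty, Vinodchandran and Meel~\cite{CVM}. For $p>2$ we use subsampling in the style of Indyk and Woodruff~\cite{IW}, multiplicative weights~\cite{LW}, and the logarithmic method of Bentley and Saxe~\cite{BS}.

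\subsection{Preliminaries}

The stream is a sequence $a_1,\dots,a_m$ of \emph{items} from $[n]$, fixed in advance. The number of occurrences of $x$ up to time $t$ is $v_x(t)$, and $v_x=v_x(m)$. We assume that $m$ is known; an upper bound serves equally well. Put $L=\lfloor\log m\rfloor+2$, with logarithms to base $2$. A word has $O(\log(nm))$ bits. We use the convention $0^0=0$.

As in~\cite{BKY}, the family $\cS$ is given on a read-only tape. Items in no set are irrelevant, so we assume $\bigcup\cS=[n]$.

\begin{problem}[Subset-$\ell_p$]
Make one pass over the stream, so that for each fixed $S\in\cS$ the final memory yields a value in $(1\pm\epsilon)\sum_{x\in S}v_x^p$ with probability at least $0.9$.
\end{problem}

For fixed $p$, this is the same as approximating $\|v_{|S}\|_p$, up to a constant factor in $\epsilon$.

\begin{definition}\label{def:dim}
For real $k\ge1$, a set $Z\subseteq[n]$ is \emph{$k$-needed} if every $x\in Z$ belongs to some $S\in\cS$ with $|S\cap Z|\le k$. The \emph{heavy-hitter dimension} $\HHdim(\cS)$ is the largest size of a $1$-needed set~\cite{BKY}. For $p>0$, define
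\[
\HHdim_p(\cS)=\max\big\{|Z|/k^{2/p}:\ k\ge1,\ Z\text{ is $k$-needed}\big\}.
\]
\end{definition}

Throughout, $h=\HHdim(\cS)$, and $\cU$ is the family of all unions of members of $\cS$, including $\emptyset$. The first two parts of the next lemma are essentially in~\cite{BKY}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If a subfamily of $\cS$ covers $Z\subseteq[n]$, then at most $h$ of its members cover $Z$.
\item[(b)] $|\cU|\le(n+1)^h$.
\item[(c)] $\HHdim_p(\cS)=h$ for $0<p\le2$, and $\HHdim_p(\cS)\ge\max\{h,n^{1-2/p}\}$ for $p>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a minimal subcover, each set has an item that lies in no other set of the subcover. These items form a $1$-needed set, which proves (a). A set shattered by $\cU$ is $1$-needed, so (b) follows from the Sauer--Shelah lemma. By (a), a $k$-needed set has at most $kh$ items. Part (c) follows from this, from the choice $k=1$, and from the fact that $[n]$ is $n$-needed.
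\end{proof}

\subsection{Technical Overview}

\paragraph{The range $p\le2$.}
The usual tool for $\ell_2$ is a linear sketch. It is hard to use here, because a coordinate outside the query set cannot be removed from a sketch once it has been added. We work with explicit samples instead.

Every update starts a counter for its item, which we call a \emph{token}. Tokens are grouped by the order of magnitude of their count, and by how long they have had that order of magnitude. If every query set containing a token's item is overfull within the token's group, a fair coin either deletes the token or doubles its weight. Lemma~\ref{lem:basic} then bounds the size of each group.

The weights have mean one and are uncorrelated. The variance therefore depends only on how often tokens of an item $x$ share a group with tokens of an item $y$. The key point is that this is $O(v_y^2\log m)$, regardless of $v_x$ and of the order of the stream. The exponent $2$ in this bound is what covers the range $p\le2$.

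\paragraph{The range $p>2$.}
Guess the norm of the query set, and abandon the sets whose norm is seen to exceed the guess. The union $W_t$ of the remaining sets shrinks over time. The definition of $\HHdim_p$ bounds the second moment of $v_{|W_t}$, so it remains to find $\ell_2$-heavy items inside a shrinking set.

For this we learn a filter that keeps most of the soon-to-be-abandoned mass out of a Count-Sketch. The filter wrongly rejects a small fraction of the universe, and we recurse on that fraction. The examples used for learning come from independent, sparser samples, so no sketch ever influences its own input.

\section{The Streaming Complexity of Subset-$\ell_p$ for $p\le2$}\label{sec:small}

Let $\cG$ be the class of nondecreasing functions $G:\{0,1,2,\dots\}\to\mathbb{R}$ such that $G(0)=0$ and $G(r)/r^2$ is nonincreasing for $r\ge1$. It contains $r\mapsto r^p$ for all $p\in[0,2]$. Write $\Delta(r)=G(r)-G(r-1)$ and $F_G(S)=\sum_{x\in S}G(v_x)$. Since $G(r-1)\ge G(r)(r-1)^2/r^2$, every $G\in\cG$ satisfies
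\begin{equation}\label{eq:delta}
0\le\Delta(r)\le 2G(r)/r .
\end{equation}

\subsection{The Token Sampler}

Each time $u\in[m]$ is a \emph{token} of the item $a_u$. At a time $t\ge u$ it has the following attributes, whether or not the algorithm stores it.
\begin{itemize}
\item Its \emph{count} $r_u(t)$ is the number of occurrences of $a_u$ at times $u,\dots,t$.
\item Its \emph{level} is $\ell=\lfloor\log r_u(t)\rfloor$.
\item Its \emph{age} is $t-\tau_\ell(u)+1$, where $\tau_\ell(u)$ is the first time at which $u$ has level $\ell$.
\item Its \emph{type} is the pair $(\ell,\lfloor\log(\text{age})\rfloor)$.
\end{itemize}
There are at most $L^2$ types. Write $r_u=r_u(m)$. The tokens of $x$ have final counts $1,\dots,v_x$, so
\begin{equation}\label{eq:telescope}
F_G(S)=\sum_{u:\,a_u\in S}\Delta(r_u).
\end{equation}

A stored token also has an integer \emph{height}. A \emph{class} consists of all stored tokens with a given type and height. For an integer parameter $k\ge L$, a stored token $u$ is \emph{crowded} if, for every $S\in\cS$ containing $a_u$, more than $k$ tokens in the class of $u$ have their item in $S$.

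\begin{algorithm}[ht]
\caption{Token-Sampler for $\cS$, with parameter $k$}\label{alg:token}
\begin{algorithmic}[1]
\State \textbf{Initialize:} no token is stored
\State \textbf{Update($a_t$):}
\State increment the count of every stored token of $a_t$, recording $t$ if its level changes
\State store token $t$, with count $1$ and height $0$
\While{some stored token is crowded}
\State let $u$ be the smallest crowded token, and toss a fair coin
\State on heads increase the height of $u$ by $1$; on tails delete $u$
\EndWhile
\State \textbf{Query($S,G$):}
\State \Return $\wh F=\sum 2^{\mathrm{height}(u)}\Delta(r_u)$, summed over the stored tokens $u$ with $a_u\in S$
\end{algorithmic}
\end{algorithm}

The total number of tosses is bounded. Indeed, the last toss at height $i$ leaves other tokens that never pass height $i$. Thus fewer tokens reach height $i+1$ than height $i$, and no height exceeds $m$.

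It is convenient to draw the coins of each token in advance. Let $\xi_u$ be the number of heads before the first tail among the coins of $u$. The $\xi_u$ are independent, $\Pr[\xi_u\ge i]=2^{-i}$, and $u$ can reach height $i$ only if $\xi_u\ge i$.

\begin{lemma}\label{lem:space}
With probability at least $31/32$, Algorithm~\ref{alg:token} never uses more than $O(khL^3)$ words.
\end{lemma}

\begin{proof}
With this probability all $\xi_u$ are below $L+4$, and then there are $O(L^3)$ classes. After an update is processed, no token is crowded. Hence the items of a class are covered by sets of $\cS$ that each account for at most $k$ of its tokens. By Lemma~\ref{lem:basic}(a), the class has at most $kh$ tokens.

Each token takes $O(1)$ words, and only one token is added during an update. Crowdedness is tested by scanning $\cS$ with a pointer, which takes $O(h)$ words by Lemma~\ref{lem:basic}(b).
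\end{proof}

\subsection{Variance of the Estimator}

Let $w_u=2^{\mathrm{height}(u)}$ if $u$ is stored at the end, and $w_u=0$ otherwise. For an item $y$, let $c_y(u)$ be the maximum, over times $t\ge u$, of the number of tokens of $y$ that have the same type as $u$ at time $t$. Deleted tokens are counted too, so $c_y(u)$ depends only on the stream.

\begin{lemma}\label{lem:weights}
The weights $w_u$ have mean $1$ and are pairwise uncorrelated. If $a_u\in S\in\cS$, then
\[
\var(w_u)\le\frac{24}{k}\sum_{y\in S}c_y(u).
\]
\end{lemma}

\begin{proof}
Give a token weight $1$ before it arrives, $2^{\mathrm{height}}$ while it is stored, and $0$ after it is deleted. A toss at height $i$ changes one weight by $\pm2^i$, using a fresh fair coin. So each weight, and each product of the weights of two distinct tokens, is a bounded martingale. This proves the first assertion, and also gives
\[
\var(w_u)=\sum_{i\ge0}4^i\Pr[u\text{ is tossed at height }i].
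\]

Let $c=\sum_{y\in S}c_y(u)$. Suppose $u$ is tossed at height $i$ at time $t$. Then $\xi_u\ge i$. Since $u$ is crowded, there are also $k$ other tokens $u'$ with $a_{u'}\in S$, with the same type as $u$ at time $t$, and with $\xi_{u'}\ge i$.

For each $t$, the candidates for $u'$ form a fixed set of at most $c$ tokens. A union bound over $t$, using $m\le2^k$, shows that such tokens exist with probability at most
\[
m\binom ck2^{-ik}\le(\lambda/2^i)^k,\qquad\text{where }\lambda=6c/k.
\]
This event is independent of $\xi_u$. As $k\ge2$,
\[
\var(w_u)\le\sum_{i\ge0}2^i\min\{1,(\lambda/2^i)^k\}
\le\sum_{i:\,2^i\le\lambda}2^i+\sum_{i:\,2^i>\lambda}\frac{\lambda^2}{2^i}\le4\lambda.\qedhere
\]
\end{proof}

The next lemma is the heart of the analysis. It involves neither the coins nor the family $\cS$.

\begin{lemma}\label{lem:count}
For all items $x$ and $y$, possibly equal, and every token $u$,
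\[
c_y(u)\le r_u
\qquad\text{and}\qquad
\sum_{u:\,a_u=x}c_y(u)\le2Lv_y^2 .
\]
\end{lemma}

\begin{proof}
At any time the tokens of $y$ have distinct counts, so at most $2^\ell$ of them have level $\ell$. If $u$ ever has level $\ell$, then $2^\ell\le r_u$. This proves the first bound.

For the second, let $\lambda_\ell(u)$ be the number of time steps during which $u$ has level $\ell$. Suppose $u$ and $u'$ have the same type at some time, with level $\ell$. Their ages lie in a common range $[2^i,2^{i+1})$, and therefore differ by less than the age of $u$. Hence
\begin{equation}\label{eq:near}
|\tau_\ell(u)-\tau_\ell(u')|<\lambda_\ell(u).
\end{equation}
It suffices to count the triples $(\ell,u',u)$ with $a_{u'}=y$ and $a_u=x$ that satisfy~\eqref{eq:near}.

Fix $\ell$ and $u'$, and put $z=\tau_\ell(u')$. Let $t_1<t_2<\cdots$ be the tokens of $x$. Token $t_j$ has level $\ell$ from time $t_{j+2^\ell-1}$ until just before time $t_{j+2^{\ell+1}-1}$, or until the stream ends. As $j$ ranges over one residue class modulo $2^\ell$, these intervals $[\tau,\tau+\lambda)$ are pairwise disjoint.

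Consider the intervals of one residue class that satisfy $|\tau-z|<\lambda$. Those with $\tau\le z$ contain $z$, so there is at most one. If two of them start at $z<\tau<\tau'$, then
\[
\tau'-z\ge\tau+\lambda-z>2(\tau-z).
\]
Thus at most $\lfloor\log m\rfloor+1$ of them start after $z$. Each residue class contributes at most $L$ tokens, so there are at most $2^\ell L$ choices of $u$.

Finally, there are at most $v_y$ choices of $u'$, and $2^\ell\le v_y$. The number of triples is at most $\sum_{\ell:\,2^\ell\le v_y}v_y2^\ell L\le2Lv_y^2$.
\end{proof}

\subsection{Streaming Algorithm for Subset-$\ell_p$}

\begin{theorem}\label{thm:main}
For every $\cS\subseteq2^{[n]}$ and $\epsilon\in(0,1)$, there is a one-pass algorithm for insertion-only streams that uses $O(\HHdim(\cS)\,\epsilon^{-2}L^4)$ words, and whose answers satisfy
\[
\forall S\in\cS,\ \forall G\in\cG,\qquad
\Pr\big[\wh F\in(1\pm\epsilon)F_G(S)\big]\ge0.9 .
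\]
In particular, it solves subset-$\ell_p$ for every $p\in[0,2]$.
\end{theorem}

\begin{proof}
Consider Algorithm~\ref{alg:token}. By~\eqref{eq:telescope} and Lemma~\ref{lem:weights}, $\ex\wh F=F_G(S)$ and
\begin{equation}\label{eq:var}
\var(\wh F)\le\frac{24}{k}\sum_{x,y\in S}\ \sum_{u:\,a_u=x}\Delta(r_u)^2c_y(u).
\end{equation}
Fix $x$ and $y$ with $v_y\ge1$, and split the innermost sum in two.

If $r_u\le v_y$, then~\eqref{eq:delta} and the first bound of Lemma~\ref{lem:count} give
\[
\Delta(r_u)^2c_y(u)\le2G(r_u)\Delta(r_u)\le2G(v_y)\Delta(r_u).
\]
These tokens contribute at most $2G(v_x)G(v_y)$ in total.

If $r_u>v_y$, then~\eqref{eq:delta} and the two monotonicity properties of $G$ give
\[
\Delta(r_u)^2\le4G(r_u)\,\frac{G(r_u)}{r_u^2}\le4G(v_x)\,\frac{G(v_y)}{v_y^2}.
\]
By the second bound of Lemma~\ref{lem:count}, these tokens contribute at most $8L\,G(v_x)G(v_y)$.

Since $L\ge2$, we conclude that $\var(\wh F)\le(216L/k)F_G(S)^2$. Take $k=\lceil4320L/\epsilon^2\rceil$. By Chebyshev's inequality, the estimate fails with probability at most $1/20$. Halting when the bound of Lemma~\ref{lem:space} is exceeded adds at most $1/32$.
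\end{proof}

\begin{remark}\label{rem:large}
Algorithm~\ref{alg:token} also handles $p>2$. Let $s=\max_{S\in\cS}|S|$ and $G(r)=r^p$. Then $\Delta(r_u)\le pv_x^{p-1}$ for every token $u$ of $x$. Hence~\eqref{eq:var}, Lemma~\ref{lem:count} and H\"older's inequality give
\[
\var(\wh F)\le\frac{48p^2L}{k}\,\|v_{|S}\|_{2p-2}^{2p-2}\,\|v_{|S}\|_2^2
\le\frac{48p^2L}{k}\,s^{1-2/p}\,\|v_{|S}\|_p^{2p}.
\]
So $O_p(hs^{1-2/p}\epsilon^{-2}L^4)$ words suffice. This is nearly optimal for $h$ disjoint sets of size $s$, but not for every family.
\end{remark}

\section{The Streaming Complexity of Subset-$\ell_p$ for $p>2$}\label{sec:large}

In this section $p>2$ is fixed, $n$ is large, and $n\le m\le\poly(n)$. Thus $L=\Theta(\log n)$. We write $C$ for sufficiently large constants, and set
\[
\rho=2^{\sqrt{\log n\log\log n}},\qquad
P=L^{\lceil\log n/\log\rho\rceil},\qquad
\Gamma=3P .
\]
Both $L$ and $\Gamma$ are $\rho^{O(1)}$. Let $Z_\theta(t)=\{x:v_x(t)\ge\theta\}$.

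Space here means the number of bits kept between updates. The next state may be any function of the current state, the update and the coins. This is the model to which communication lower bounds apply. We describe the algorithm with a free random tape, and remove the tape at the end.

We use two standard tools. First, if $J$ is a sum of independent $[0,1]$-valued random variables with $\ex J=\mu$, then for every $\alpha>0$,
\begin{equation}\label{eq:chernoff}
\Pr[J\le\mu/2-\alpha]\le e^{-\alpha}
\qquad\text{and}\qquad
\Pr[J\ge2\mu+\alpha]\le e^{-\alpha}.
\end{equation}

Second, Count-Sketch~\cite{CCF,CM} with parameters $B$ and $\eta$ uses $B\eta^{-2}\polylog(n)$ bits. With probability $1-n^{-C}$, it estimates all coordinates of a fixed vector $z$ within $\eta B^{-1/2}\|z_{\mathrm{tail}(B)}\|_2$, where the tail omits the $B$ largest coordinates. In particular, for $z\ge0$,
\begin{equation}\label{eq:cs}
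\textstyle\sum_x\min(z_x,g)^2\le Bg^2\quad\Longrightarrow\quad\text{the error is at most }\eta g .
\end{equation}

\subsection{Learning a Filter}

The following deterministic procedure receives items called \emph{hits}, and maintains a set $E$ of excluded items. If some union $W\in\cU$ contains few hits, then there are few hits altogether, and few items of $W$ are excluded.

\begin{lemma}\label{lem:filter}
Let $\Lambda\ge\ln|\cU|$, $N\ge6\rho\Lambda$, and $X\subseteq[n]$ with $|X|\le N$. There is a deterministic rule that maintains a growing set $E\subseteq X$ as it receives hits, each chosen from the current $X\setminus E$, with the following guarantee. At any moment, if $W\in\cU$ contains at most $\Lambda$ of the hits received so far, then $|E\cap W|\le N/\rho$ and at most $36\rho\Lambda$ hits have been received.
\end{lemma}

\begin{proof}
Let $\gamma=1/(6\rho)$ and $\beta=\Lambda/(\gamma N)\le1$. For $V\in\cU$ define
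\[
w(V)=2^{-(\text{number of hits in }V)}(1+\beta)^{|E\cap V|},
\qquad
\Phi=\sum_{V\in\cU}w(V).
\]
Start with $E=\emptyset$. Initially and after each hit, as long as some $x\in X\setminus E$ has $\sum_{V\ni x}w(V)\le\gamma\Phi$, add the smallest such $x$ to $E$.

An addition multiplies $\Phi$ by at most $1+\beta\gamma$, and there are at most $N$ additions. A hit multiplies $\Phi$ by at most $1-\gamma/2$. So after $q$ hits,
\[
2^{-\Lambda}(1+\beta)^{|E\cap W|}\le w(W)\le\Phi\le|\cU|\,e^{\beta\gamma N-\gamma q/2}.
\]
Taking logarithms and using $\ln(1+\beta)\ge\beta/2$ gives $\beta|E\cap W|+\gamma q\le6\Lambda$. Both bounds follow.
\end{proof}

\subsection{Heavy Items in a Shrinking Set}

In the next proposition, some time steps may carry no update.

\begin{proposition}\label{prop:track}
Let $K\ge\max\{L,\ln|\cU|\}$, and let $f\le2m$ be a power of $2$. Fix a stream and a chain $W_1\supseteq\dots\supseteq W_m$ in $\cU$, where $W_t$ is revealed at time $t$. Suppose that
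\begin{equation}\label{eq:promise}
|W_t\cap Z_\theta(t)|\le K(f/\theta)^2\qquad\text{for all $t$ and all $\theta\in(0,f]$}.
\end{equation}
There is an algorithm using $K\rho^{O(1)}$ bits that may \emph{report} $a_t$ at time $t$, such that with probability at least $1-1/n$ the following hold for all $t$:
\begin{enumerate}
\item[(i)] every item of $W_t\cap Z_f(t)$ has been reported by time $t$;
\item[(ii)] an item reported at time $t$ belongs to $Z_{f/\Gamma}(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Discard every update with $a_t\notin W_t$. This does not change the frequency of an item while it remains in $W_t$.

\paragraph{Stages.}
There is a stage for each $g\in\{1,2,4,\dots,f\}$, hence at most $L$ stages. They act in increasing order within each time step. Stage $g$ has its own independent sample $R_g$, which contains each item independently with probability $(g/f)^2$.

Call stage $g$ \emph{correct} if it reports each $x\in R_g$ no later than the $g$-th update to $x$, and reports only items of $R_g$ whose current frequency is at least $g/\Gamma$. Stage $1$ reports every update in $R_1$, and is always correct. The algorithm outputs the reports of stage $f$. Since $R_f=[n]$, it suffices to show that all stages are correct.

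\paragraph{Runs.}
We describe a stage $g\ge2$. An item is \emph{marked} once a lower stage has reported it. Let
\[
\Lambda=CLK\Gamma^2,\qquad M=36\rho\Lambda,\qquad N_d=n/\rho^d .
\]
Let $d^*$ be the least $d\ge0$ with $N_d<6\rho\Lambda$. Then $L^{d^*}\le P$.

The stage consists of a tree of \emph{runs}. Each run has a time interval $I$ and a universe $X$. The root has depth $0$, interval $[m]$ and universe $[n]$. A run of depth $d<d^*$ applies Lemma~\ref{lem:filter} to $X$ with $N=N_d$, and does the following at each time $t\in I$.
\begin{enumerate}
\item While some marked item of $(W_t\cap X)\setminus E$ is not yet a hit, it makes the smallest such item a hit. Let $E_t$ be the resulting excluded set.
\item It starts a child with universe $E_t\cap W_t$ and interval $I\cap[t,t+2^{\nu(t)})$, where $2^{\nu(t)}$ is the largest power of $2$ dividing $t$. The child begins by acting at time $t$.
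\end{enumerate}
A run of depth $d^*$ has no children, and has $E_t=\emptyset$.

A run \emph{accepts} the update at time $t\in I$ if $a_t\in X\setminus E_t$. It feeds the accepted updates whose item lies in $R_g$ to its own Count-Sketch, with $\eta=1/\Gamma$ and $B=CL^3M$. After feeding $a_t$, it reports $a_t$ if the estimate for this item is at least $2g/\Gamma$.

\paragraph{Few runs cover an item.}
Children with the same value of $\nu$ have disjoint intervals. So a run has at most $L-1$ active children at any time, and at most $L^{d^*}\le P$ runs are active.

We claim that for a run of depth $d$ and an item $x\in X$, there are at most $L^{d^*-d}$ runs in its subtree that together accept all updates to $x$ during $I$. This is clear for $d=d^*$. Otherwise, the run itself accepts these updates until the first time $t_0$ with $x\in E_{t_0}$. The children started at $t_0$, at $t_1=t_0+2^{\nu(t_0)}$, and so on, cover the rest of $I$. There are at most $L-1$ of them, because $\nu(t_j)$ increases with $j$. If $x$ has an update at a time $t\ge t_j$, then $x\in W_t\subseteq W_{t_j}$, so $x$ is in the universe of the child started at $t_j$. The claim follows by induction on $d^*-d$.

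\paragraph{Three likely events.}
For a run, let $z$ be the frequency vector of all the updates it accepts, including those outside $R_g$. The \emph{record} of the run lists, for the run and each of its ancestors, the starting time and the hits with their times. The stream and the chain are fixed, so the record determines $z$ without reference to the coins. There are $e^{O(L^2M)}$ possible records with at most $M$ hits per run.

With probability at least $1-1/n$, all of the following hold.
\begin{enumerate}
\item[(E1)] For all $t$, we have $\sum_g|R_g\cap W_t\cap Z_{g/\Gamma}(t)|\le\Lambda$.

Each summand has mean at most $K\Gamma^2$ by~\eqref{eq:promise}, so this follows from~\eqref{eq:chernoff}.
\item[(E2)] For each of the possible records above and each stage $g'$, the set $Y=\{x:z_x\ge g'\}$ satisfies $|Y\cap R_{g'}|\ge\frac12(g'/f)^2|Y|-CL^2M$.

This follows from~\eqref{eq:chernoff} and a union bound over the records.
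\item[(E3)] For each $g\ge2$, every run of stage $g$ with $\sum_x\min(z_x,g)^2\le Bf^2/3$ has Count-Sketch error at most $g/\Gamma$ at all times.

To see this, condition on the coins of the lower stages. This fixes the runs of stage $g$ and their vectors $z$, while $R_g$ and the sketches of stage $g$ remain independent. By~\eqref{eq:chernoff}, such a run has $\sum_{x\in R_g}\min(z_x,g)^2\le Bg^2$ with probability $1-e^{-B/3}$. The same inequality then holds for every prefix of its input. Apply~\eqref{eq:cs} and a union bound over the $\poly(n)$ runs and times.
\end{enumerate}

\paragraph{Correctness.}
Assume these events, and assume that the stages below $g$ are correct. By (E1), at each time $t$ the set $W_t$ contains at most $\Lambda$ marked items. All hits are marked. Hence Lemma~\ref{lem:filter} with $W=W_t$ shows, by induction on the depth, that a run of depth $d$ has $|X|\le N_d$ and at most $M$ hits.

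Fix a run and a stage $g'<g$, and let $Y=\{x:z_x\ge g'\}$. We claim that $|Y\cap R_{g'}|\le M$. At depth $d^*$ this holds because $|X|\le M$. Otherwise, take $x\in Y\cap R_{g'}$, and let $t$ be the time of its $g'$-th accepted update. Stage $g'$ has reported $x$ by then, and $x\in(W_t\cap X)\setminus E_t$. The loop in step~1 has ended, so $x$ is a hit. This proves the claim.

Now (E2) gives $|Y|\le O(L^2M)(f/g')^2$. Summing over the stages $g'<g$,
\[
\sum_x\min(z_x,g)^2\le\sum_{g'<g}(2g')^2\,|\{x:z_x\ge g'\}|\le O(L^3M)f^2\le Bf^2/3,
\]
provided the constant in $B$ is large enough. By (E3), every sketch of stage $g$ has error at most $g/\Gamma$.

Thus a reported item has frequency at least $g/\Gamma$. Conversely, the first $g$ updates to an item $x\in R_g$ are covered by at most $P$ runs. One of these runs accepts at least $g/P=3g/\Gamma$ of them, and reports $x$. So stage $g$ is correct.

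\paragraph{Space.}
We store the reported items that lie in the current $W_t$. For each active run we store its sketch, its hits with their times, its starting time, and the member of the chain at that time. A member of $\cU$ takes $O(K)$ bits. The sets $X$ and $E_t$ are not stored, since the data of the run and its ancestors determine them. The total is $K\rho^{O(1)}$ bits, and the algorithm halts if this bound is exceeded.
\end{proof}

\subsection{Streaming Algorithm for Subset-$\ell_p$}

\begin{theorem}\label{thm:large}
Fix $p>2$. For every $\cS$ with $\bigcup\cS=[n]$ and every $\epsilon\in(0,1)$, subset-$\ell_p$ in insertion-only streams of length $\poly(n)$ can be solved in one pass with
\[
\HHdim_p(\cS)\cdot\epsilon^{-4}\cdot2^{O(\sqrt{\log n\log\log n})}
\]
bits of memory. By Lemma~\ref{lem:basic}(c), this is $\HHdim_p(\cS)^{1+o(1)}\epsilon^{-4}$.
\end{theorem}

\begin{proof}
Let $D=\HHdim_p(\cS)$. We may assume $\epsilon\ge1/n$, since otherwise we can store $v$. We run one instance for each guess $f\le2m$ that is a power of $2$.

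\paragraph{The instance for a guess $f$.}
Let $\sigma=CL/\epsilon^4$. For $g\in\{1,2,4,\dots,f\}$ put
\[
\pi_g=\min\{1,\sigma(g/f)^2\},\qquad k_g=(\Gamma f/g)^p,\qquad b_g=CL\pi_gk_g .
\]
Note that $\pi_gk_g\ge1$. Let $Q_g$ be independent samples, where $Q_g$ contains each item independently with probability $\pi_g$. There is a \emph{tracker} for each $g$, and the trackers act in increasing order within each time step.

For a power of two $g\le2f$, let $\cS^g_t$ consist of the sets $S\in\cS$ that contain, for every $g'<g$, at most $b_{g'}$ distinct items reported by tracker $g'$ up to time $t$. Let $W^g_t=\bigcup\cS^g_t$. These unions shrink as $t$ or $g$ grows.

Tracker $1$ reports every update in $Q_1$. For $g\ge2$, tracker $g$ applies Proposition~\ref{prop:track} to the updates in $Q_g$, with threshold $g$, the chain $(W^g_t)_t$, and a value of $K$ given below. Its input does not depend on its own coins. Call tracker $g$ \emph{correct} if, for all $t$, it has reported all of $Q_g\cap W^g_t\cap Z_g(t)$ by time $t$, and any item it reports at time $t$ lies in $Q_g\cap Z_{g/\Gamma}(t)$. Tracker $1$ is always correct.

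Let $\alpha=ChL$. By~\eqref{eq:chernoff} and Lemma~\ref{lem:basic}(b), with probability $1-o(1)$ every set $Y=V\cap Z_\theta(t)$, for $V\in\cU$, $\theta>0$ and $t\in[m]$, satisfies in all instances and for all $g$
\begin{equation}\label{eq:uniform}
\tfrac12\pi_g|Y|-\alpha\le|Y\cap Q_g|\le2\pi_g|Y|+\alpha .
\end{equation}
Assume this from now on.

\paragraph{The remaining sets contain few frequent items.}
We show that if tracker $g$ is correct, then for all $t$,
\begin{equation}\label{eq:few}
|W^{2g}_t\cap Z_g(t)|\le K'(f/g)^2,\qquad\text{where }K'=O(LD\Gamma^2).
\end{equation}
Put $Z=Z_g(t)$ and $k=4b_g/\pi_g=4CLk_g$. Every $S\in\cS^{2g}_t$ is contained in $W^g_t$. Hence all of $S\cap Z\cap Q_g$ has been reported, and so $|S\cap Z\cap Q_g|\le b_g$.

Start with $V=\emptyset$. As long as some $S\in\cS^{2g}_t$ has $|(S\cap Z)\setminus V|>k$, replace $V$ by $V\cup S$. Each step adds more than $k$ items of $Z$, and at most $b_g$ of them lie in $Q_g$. The final $V\in\cU$ therefore satisfies $|V\cap Z\cap Q_g|\le\frac14\pi_g|V\cap Z|$. Comparing with~\eqref{eq:uniform},
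\[
|V\cap Z|\le4\alpha/\pi_g\le4\alpha(f/g)^2 .
\]
By the stopping rule, $(W^{2g}_t\cap Z)\setminus V$ is $k$-needed. Its size is thus at most
\[
Dk^{2/p}\le4CLD\Gamma^2(f/g)^2 .
\]
Since $h\le D$, the two bounds give~\eqref{eq:few}.

\paragraph{All trackers are correct.}
Set $K=8\sigma K'+\alpha$. Suppose the trackers below $g\ge2$ are correct, and let $\theta\in(0,g]$. Let $g'$ be the largest power of $2$ with $g'\le g/2$ and $g'\le\max\{1,\theta\}$. Then $Z_\theta(t)\subseteq Z_{g'}(t)$, $W^g_t\subseteq W^{2g'}_t$, and $\theta\le2g'$. By~\eqref{eq:few} and~\eqref{eq:uniform},
\begin{equation}\label{eq:verified}
|Q_g\cap W^g_t\cap Z_\theta(t)|\le2\pi_gK'(f/g')^2+\alpha\le K(g/\theta)^2 .
\end{equation}
This is the promise~\eqref{eq:promise} for tracker $g$. For each tracker, the probability that its promise holds and yet it fails is at most $1/n$. There are at most $L^2$ trackers in all instances together. By induction on $g$, all of them are correct with probability $1-o(1)$.

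\paragraph{Space.}
For each $g$ we store $W^{2g}_t$ and the items reported by tracker $g$ that lie in $W^{2g}_t$. Each stored item has a counter for its updates, starting with the one at which it was first reported. There are at most $K\Gamma^2$ such items. For $g\ge2$ this follows from~\eqref{eq:verified}, and for $g=1$ from~\eqref{eq:few} and~\eqref{eq:uniform}.

This information suffices to maintain the unions. A set not contained in $W^{2g}_{t-1}$ cannot belong to $\cS^{2g}_t$. For any other set, all its items reported by the trackers up to $g$ are stored, so its membership can be tested. The total space is $K\rho^{O(1)}=D\epsilon^{-4}\rho^{O(1)}$ bits, and we halt if it is exceeded.

\paragraph{Estimation with a large enough guess.}
Fix a query $S$, let $F=\|v_{|S}\|_p^p$, and consider a guess $f\ge\|v_{|S}\|_p$. At most $k_g$ items of $S$ ever reach frequency $g/\Gamma$. By~\eqref{eq:chernoff}, with probability $1-o(1)$ at most $b_g$ of them lie in $Q_g$, for all such $f$ and all $g$. Then $S\in\cS^{2f}_m$, so no counter of an item in $S$ is ever dropped.

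For $x\in S\cap Q_g$, let $\wh v^{\,g}_x$ be its counter for tracker $g$, or $0$ if it was not reported. Correctness gives $v_x-(g-1)\le\wh v^{\,g}_x\le v_x$. Define the nondecreasing functions
\[
\phi_1(y)=\min(y,2/\epsilon)^p,\qquad
\phi_g(y)=\min(y,2g/\epsilon)^p-\min(y,g/\epsilon)^p\quad(g\ge2).
\]
They sum to $y^p$ for $0\le y\le f$. The estimate of this instance is
\[
\wh F_f=\sum_g\frac1{\pi_g}\sum_{x\in S\cap Q_g}\phi_g(\wh v^{\,g}_x).
\]

We have $\phi_g((1-\epsilon)v_x)\le\phi_g(\wh v^{\,g}_x)\le\phi_g(v_x)$. Indeed, the counter is exact for $g=1$. For $g\ge2$, either $v_x\le g/\epsilon$ and all three terms vanish, or $\wh v^{\,g}_x\ge(1-\epsilon)v_x$. Therefore $T(1-\epsilon)\le\wh F_f\le T(1)$, where
\[
T(\lambda)=\sum_g\frac1{\pi_g}\sum_{x\in S\cap Q_g}\phi_g(\lambda v_x),
\qquad \ex T(\lambda)=\lambda^pF\quad(0\le\lambda\le1).
\]
Only the terms with $\pi_g<1$ are random. They are independent, and they satisfy
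\[
\frac{\phi_g(\lambda v_x)}{\pi_g}\le\frac{f^{p-2}(2g/\epsilon)^2}{\sigma(g/f)^2}=\frac{4f^p}{\sigma\epsilon^2}.
\]
Hence $\var T(\lambda)\le4f^{2p}/(\sigma\epsilon^2)$. By Chebyshev's inequality and a union bound over the at most $L$ guesses, with overall probability at least $0.95$,
\begin{equation}\label{eq:additive}
|\wh F_f-F|\le(p+1)\epsilon f^p\qquad\text{for every guess }f\ge\|v_{|S}\|_p .
\end{equation}

\paragraph{Choosing the guess.}
Assume $(p+1)\epsilon\le2^{-p-2}$. Output $\wh F_f$ for the largest $f$ with $\wh F_f\ge2^{-p-1}f^p$, and output $0$ if there is none. If $F=0$, then no item of $S$ is reported and the output is $0$.

Otherwise, the least guess $f^*\ge\|v_{|S}\|_p$ has $F>(f^*/2)^p$, so it passes the test by~\eqref{eq:additive}. The chosen guess is thus at least $f^*$, and~\eqref{eq:additive} applies to it. This gives $F\ge2^{-p-2}f^p$, and a relative error of at most $2^{p+2}(p+1)\epsilon$. Rescale $\epsilon$ by a constant.

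Finally we remove the random tape by Newman's argument~\cite{New}. There are $2^{\poly(n)}$ pairs of a stream and a query. By a Chernoff bound, there is a fixed list of $\poly(n)$ tapes such that each pair is answered correctly on at least $90\%$ of the list. The algorithm stores a random index into this list, using $O(\log n)$ bits.
\end{proof}

\subsection{Nearly Matching Lower Bound}

In $q$-player disjointness, the players hold subsets of a universe of size $N$. The subsets are either pairwise disjoint, or they all share one element and are otherwise disjoint. Chakrabarti, Khot and Sun~\cite{CKS} proved that a one-way protocol distinguishing these cases with small constant error needs $\Omega(N/q)$ bits of communication in total.

\begin{theorem}\label{thm:lower}
Let $p>2$. Every one-pass algorithm that solves subset-$\ell_p$ for $\cS$ with $\epsilon=1/2$, on insertion-only streams of length at most $6n$, uses $\Omega(\HHdim_p(\cS)/\log(2h))$ bits.
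\end{theorem}

\begin{proof}
Let $Z$ be $k$-needed with $|Z|/k^{2/p}=\HHdim_p(\cS)$, where $k\le n$. By Lemma~\ref{lem:basic}(a), $Z$ is covered by at most $h$ sets $S_j\in\cS$ with $|S_j\cap Z|\le k$. Take $q=\lceil4k^{1/p}\rceil$ players on the universe $Z$. In turn, they insert their subsets into $O(\log(2h))$ independent copies of the algorithm, and pass on the memory. The stream has length at most $n+q\le6n$.

If the subsets are disjoint, then $\|v_{|S_j}\|_p^p\le k$ for all $j$. If they share an element, then $\|v_{|S_j}\|_p^p\ge q^p>16k$ for some $j$. The last player distinguishes the two cases by taking the median answer for each $S_j$.

An algorithm with $b$ bits of memory thus gives a protocol of cost $O(qb\log(2h))$. It follows that $b=\Omega(|Z|/(q^2\log(2h)))$, and $q^2\le25k^{2/p}$.
\end{proof}

\section{Concluding Remarks}

For insertion-only streams, the heavy-hitter dimension characterizes subset-$\ell_p$ up to polylogarithmic factors throughout $0\le p\le2$. This settles the open problem of~\cite{BKY}. For $p>2$, its generalization $\HHdim_p$ determines the space of every family up to a subpolynomial factor.

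Two questions remain. First, we do not know whether $\wt O(\HHdim_p(\cS))$ space suffices for $p>2$ and fixed $\epsilon$. Our loss comes from the recursion in Proposition~\ref{prop:track}, and Remark~\ref{rem:large} avoids it when $\HHdim_p(\cS)$ is of order $hs^{1-2/p}$. Second, our guarantees hold for each query separately. Taking medians in Theorem~\ref{thm:main} answers all $S\in\cS$ simultaneously, for a given $p\le2$, in $\wt O(h^2/\epsilon^2)$ space. We do not know whether $\wt O(h/\epsilon^2)$ suffices for that stronger guarantee.

\end{document}
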